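\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title{\bf A Short Proof of the Representation Theorem for\\
Quadratic $\cF$-Consistent Nonlinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu, Ma, Peng and Yao that a suitably
dominated quadratic $\cF$-consistent nonlinear expectation with independent
increments is a $g$-expectation. Their one-sided domination condition attaches
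a random paraboloid to each bounded terminal value, and we show that the
generator is the lower envelope of these paraboloids. The proof needs no
nonlinear Doob--Meyer decomposition, no nonlinear optional sampling and no
approximation by simple processes. It also gives more. The representation
holds, with a random generator, under the one-sided domination alone, and
independence of increments serves only to make the generator deterministic.
\end{abstract}

\noindent{\bf Keywords:} $\cF$-consistent nonlinear expectation, quadratic
BSDE, $g$-expectation, one-sided domination, semiconcave function,
representation theorem.

\section{Introduction}

This paper is concerned with the \emph{filtration-consistent nonlinear
expectations}, or \emph{$\cF$-expectations}, of Coquet, Hu, M\'emin and Peng
\cite{CHMP}. The basic examples are Peng's $g$-expectations \cite{Peng}, which
are defined by backward stochastic differential equations (BSDEs). The
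representation problem asks when an $\cF$-expectation $\cE$ must be of this
kind. It was solved in \cite{CHMP} under a Lipschitz domination condition,
which fails in general for the quadratic $g$-expectations of \cite{MY}. Hu, Ma,
Peng and Yao \cite[Theorem 6.3]{HMPY} treated the quadratic case under three
domination conditions and three further hypotheses, one of which is
independence of increments. Our aim is a short proof of their theorem.

The proof in \cite{HMPY} follows the plan of \cite{CHMP}. It establishes
optional sampling for $\cE$, solves backward equations driven by $\cE$, proves
a comparison theorem for them, and obtains a Doob--Meyer decomposition of
$\cE$-submartingales by penalization. The generator is read off from the
decomposition of $\ell(|z|+|z|^2)t+zB_t$, and general terminal values are
reached through simple processes. The closest later work is by Zheng
\cite{Z1}, who proves two theorems for expectations with independent
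increments, under hypotheses different from those of \cite{HMPY}. His
Theorem 4.6 assumes a locally Lipschitz domination and needs the decomposition
only for processes $\psi(t)+zB_t$. His Theorem 4.3 avoids the decomposition by
assuming that $t\mapsto\cE[zB_t]$ is absolutely continuous. Both start from
terminal values that are affine in a Brownian increment, and both use
convergence assumptions to go beyond them. For convex risk measures,
independence of increments was removed in \cite{Z2}, again by way of a
nonlinear Doob--Meyer decomposition.

We treat all bounded terminal values at once. For each of them, $\cE_t[\xi]$ is
an It\^o process with some coefficients $(h^\xi,Z^\xi)$, and we must find a
function $g$ whose graph passes through all the points $(Z^\xi_t,h^\xi_t)$. The
one-sided domination supplies a paraboloid $\pi^\xi$ that passes through the
point belonging to $\xi$ and lies above the points belonging to all other
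terminal values. The lower envelope
\[
 g=\operatorname*{ess\,inf}_{\xi}\pi^\xi
\]
therefore passes through every one of them. As an envelope of paraboloids it is
semiconcave, hence locally Lipschitz. This argument uses neither convexity nor
independence of increments, and the resulting Theorem \ref{random} is, to our
knowledge, new. The theorem of \cite{HMPY} follows from it by one
differentiation.

Several ingredients are borrowed. The It\^o form of $\cE_t[\xi]$ and the
inequality between the drifts of two such processes appear in
\cite[Proposition 5.1]{HMPY}, where they rest on the nonlinear decomposition of
\cite{MY}. We obtain them from classical martingale theory by an exponential
change of variable, as in \cite{BEK} and \cite{Z2}. The envelope is modelled on
McShane's extension formula \cite{McS}. The final differentiation is that of
\cite[Lemma 6.2]{HMPY}. We prove all of these steps below, and no result of
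\cite{HMPY} is used.

Section 2 contains two standard facts about quadratic BSDEs, and Section 3
lists the hypotheses. The paraboloids are constructed in Section 4, and the
representation theorems are proved in Section 5.

\section{Preliminaries}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ with augmented natural
filtration $(\cF_t)$. Stopping times take values in $[0,T]$, the abbreviation
``a.e.'' refers to $dt\times dP$, and $L^\infty$ means $L^\infty(\cF_T)$.
Products of vectors are scalar products. An \emph{It\^o process with
coefficients $(k,V)$} is a continuous adapted process $U$ with
\[
 dU_t=-k_t\,dt+V_t\,dB_t ,
\]
where $k$ and $V$ are progressive and $\int_0^T(|k_t|+|V_t|^2)\,dt<\infty$
a.s. For $a\in\R$, It\^o's formula reads
\begin{equation}\label{ito}
 de^{aU_t}=ae^{aU_t}\Big(\frac a2|V_t|^2-k_t\Big)dt+ae^{aU_t}V_t\,dB_t .
\end{equation}

We use freely the classical theorems on regularization of submartingales,
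Doob--Meyer decomposition and Brownian martingale representation \cite{KS}. In
particular, a bounded continuous semimartingale is a submartingale if and only
if its finite variation part is increasing. A progressive process $\gamma$ is
\emph{BMO} if $E[\int_\tau^T|\gamma_t|^2dt\,|\,\cF_\tau]$ is bounded uniformly
over stopping times $\tau$. In that case \cite[Theorem 2.3]{Ka}
\[
 dP^\gamma=\exp\Big(\int_0^T\gamma_t\,dB_t-\frac12\int_0^T|\gamma_t|^2dt\Big)dP
\]
is a probability equivalent to $P$, and $B^\gamma=B-\int_0^\cdot\gamma_t\,dt$
is a $P^\gamma$-Brownian motion. We write $E^\gamma$ for the corresponding
expectation.

\medskip\noindent{\bf Quadratic $g$-expectations.}
Let $\sG$ be the set of functions $f(t,\omega,z)$, jointly measurable for the
progressive $\sigma$-field in $(t,\omega)$ and the Borel $\sigma$-field in
$z\in\R^d$, such that for some constant $L>0$
\begin{equation}\label{lip}
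 f(t,0)=0,\qquad |f(t,z)-f(t,z')|\le L(1+|z|+|z'|)\,|z-z'| .
\end{equation}
Then $|f(t,z)|\le L(|z|+|z|^2)\le L(1+2|z|^2)$. An \emph{$f$-martingale} is a
bounded It\^o process whose coefficients satisfy $k_t=f(t,V_t)$ a.e. By
Kobylanski's existence theorem \cite[Theorem 2.3]{Ko}, which applies to any
generator continuous in $z$ and bounded by $C(1+|z|^2)$, each
$\xi\in L^\infty$ is the terminal value of an $f$-martingale. Uniqueness
follows from the usual linearization (cf.\ \cite{HIM}).

\begin{lem}\label{lin}
If $f\in\sG$ and $U,U'$ are $f$-martingales, then $U-U'$ is a martingale under
some probability equivalent to $P$.
\end{lem}

\begin{proof}
By \eqref{ito}, the drift of $e^{8LU}$ is at least $8L^2e^{8LU}(2|V|^2-1)$.
Since $U$ is bounded, localizing and taking conditional expectations shows that
$V$ is BMO, and so is $V'$. Put
\[
 \beta=\frac{f(\cdot,V)-f(\cdot,V')}{|V-V'|^2}\,(V-V')\,\one_{\{V\ne V'\}} .
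\]
Then $|\beta|\le L(1+|V|+|V'|)$, so $\beta$ is BMO, and the bounded process
$U-U'$ satisfies $d(U-U')=(V-V')\,dB^\beta$.
\end{proof}

We write $\cE^f_t[\xi]$ for the unique $f$-martingale with terminal value
$\xi$. Since $f(t,0)=0$, we have $\cE^f_t[\eta]=\eta$ for
$\eta\in L^\infty(\cF_t)$, and a stopped $f$-martingale is an $f$-martingale.
Thus $\cE^f_s[U_t]=U_s$ for every $f$-martingale $U$ and $s\le t$. An explicit
example of an $f$-martingale is
\begin{equation}\label{test}
 zB_{t\wedge\sigma_n}-\int_0^{t\wedge\sigma_n}f(r,z)\,dr,
 \qquad\text{where }\ \sigma_n=\inf\{t:|B_t|\ge n\}\wedge T .
\end{equation}

\medskip\noindent{\bf Converse comparison.}
The next lemma is proved by running the equations forward, a device used in
\cite{CHMP1} and \cite{SFJ}.

\begin{lem}\label{conv}
Let $f,f'\in\sG$. If $\cE^f_0[\xi]\le\cE^{f'}_0[\xi]$ whenever
$\|\xi\|_\infty\le1$, then $f(t,\cdot)\le f'(t,\cdot)$ a.e.
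\end{lem}

\begin{proof}
Fix $z\in\Q^d$ and put $V_t=z\one_{\{f(t,z)>f'(t,z)\}}$. Let $U$ and $U'$ be
It\^o processes with coefficients $(f(\cdot,V),V)$ and $(f'(\cdot,V),V)$. For a
rational $s\in[0,T)$, set
\[
 \tau=\inf\{t\ge s:|U'_t-U'_s|\ge1\}\wedge T,\qquad
 \xi=U_\tau-U_s,\qquad \xi'=U'_\tau-U'_s .
\]
Then $|\xi'|\le1$, and $\xi'-\xi=\int_s^\tau(f(t,z)-f'(t,z))^+dt$ is bounded
and nonnegative. The process $U_{t\wedge\tau}-U_{t\wedge s}$ is an
$f$-martingale and $U'_{t\wedge\tau}-U'_{t\wedge s}$ is an $f'$-martingale.
Both start at $0$, so
\[
 \cE^f_0[\xi']\le\cE^{f'}_0[\xi']=0=\cE^f_0[\xi].
\]
By Lemma \ref{lin}, $\xi'-\xi$ has nonpositive mean under a probability
equivalent to $P$, so it vanishes. Hence $f(t,z)\le f'(t,z)$ a.e.\ on
$(s,\tau]$. As $s$ varies these intervals cover $(0,T)$, because $U'$ is
continuous. Continuity in $z$ finishes the proof.
\end{proof}

\section{Quadratic $\cF$-Expectations}

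We recall the part of the framework of \cite{HMPY} that we need.

\begin{defn}\label{def}
A \emph{translation invariant quadratic $\cF$-expectation} is a family of maps
$\cE_t:\Lambda\to\Lambda\cap L^0(\cF_t)$, $t\in[0,T]$, on a set $\Lambda$ of
$\cF_T$-measurable random variables with
$L^\infty\subset\Lambda$ and $\Lambda+L^\infty\subset\Lambda$, such that for
$X,X'\in\Lambda$ and $s\le t$:
\begin{itemize}
\item[(A1)] $\cE_t[X]\le\cE_t[X']$ if $X\le X'$;
\item[(A2)] $\cE_t[X]=X$ if $X$ is $\cF_t$-measurable;
\item[(A3)] $\cE_s[\cE_t[X]]=\cE_s[X]$;
\item[(T)] $\cE_t[X+\eta]=\cE_t[X]+\eta$ for $\eta\in L^\infty(\cF_t)$;
\item[(Q)] $\cE^{g_1}_t[\xi]\le\cE_t[\xi]\le\cE^{g_2}_t[\xi]$ for
$\xi\in L^\infty$, where $g_1,g_2\in\sG$ are given and satisfy \eqref{lip} with
a constant $\ell$.
\end{itemize}
We call it \emph{regular} if $\Lambda$ contains $zB_\tau$ for all $z\in\R^d$
and all stopping times $\tau$.
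\end{defn}

The generators allowed in \cite{HMPY} satisfy $g_i(t,0)=0$ and
$|\partial_zg_i|\le\ell(1+|z|)$ a.e., so they are covered by (Q). The zero-one
law, which is also assumed there, will not be needed.

\medskip\noindent{\bf Dominations.}
We use two of the three conditions in \cite[Definition 3.8]{HMPY}.

\begin{itemize}
\item[(D1)] \emph{One-sided domination.} For each $K>0$ there is
$\alpha=\alpha_K>0$ with the following property. Whenever $\|\xi\|_\infty\le K$,
there is a BMO process $\gamma=\gamma^\xi$ such that
\[
 \cE_t[\xi+\eta]-\cE_t[\xi]\le\frac1{2\alpha}\log E^\gamma\big[e^{2\alpha\eta}\,\big|\,\cF_t\big],
 \qquad \eta\in L^\infty,\ t\in[0,T].
\]
\item[(D2)] \emph{$L^p$-domination} (for regular $\cE$). For $K,R>0$ there are
$p,C\in(0,\infty)$ with the following property. If $\tau_2\le\tau_1$ are
stopping times, $\xi_i\in L^\infty(\cF_{\tau_i})$, $\|\xi_i\|_\infty\le K$ and
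$|z|\le R$, then the variables
$N^i_t=\cE_t[\xi_i+zB_{\tau_i}]-zB_{t\wedge\tau_i}$ satisfy
\[
 \|N^1_t-N^2_t\|_p\le3\|\xi_1-\xi_2\|_p+C\|\tau_1-\tau_2\|_p,\qquad t\in[0,T].
\]
\end{itemize}

In \cite{HMPY} the right side of (D1) is written as the bounded solution $U$ of
the BSDE driven by $B^\gamma$ with generator $\alpha|z|^2$ and terminal value
$\eta$. This is the same quantity, since $e^{2\alpha U}$ is a
$P^\gamma$-martingale by \eqref{ito}. Their condition is stronger than (D1): it
also allows $\xi+zB_\tau$ in place of $\xi$, and it bounds the BMO norm of
$\gamma$.

\section{Properties of Quadratic $\cF$-Martingales}

In this section $\cE$ is as in Definition \ref{def} and satisfies (D1).

\begin{lem}\label{itolem}
For $\xi\in L^\infty$, the process $\cE_t[\xi]$ has a modification $Y^\xi$ that
is a bounded It\^o process.
\end{lem}

\begin{proof}
Put $Y_t=\cE_t[\xi]$, so that $|Y_t|\le\|\xi\|_\infty$ by (A1) and (A2), and let
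\[
 S^\pm_t=\exp\{4\ell(\ell t\pm Y_t)\}.
\]
Fix $s\le t$ and let $U_r=\cE^{g_2}_r[Y_t]$. Since
$|g_2(r,z)|\le\ell(1+2|z|^2)$, formula \eqref{ito} shows that
$\exp\{4\ell(\ell r+U_r)\}$ is a submartingale. We have $U_t=Y_t$, and
$Y_s=\cE_s[Y_t]\le U_s$ by (A3) and (Q). Hence $S^+$ is a submartingale. The
same argument with $g_1$ shows that $S^-$ is one too.

We now use twice that the product $S^+_tS^-_t=e^{8\ell^2t}$ is continuous.
First, for $t<T$ the right limits along the rationals satisfy
$S^\pm_t\le E[S^\pm_{t+}|\cF_t]=S^\pm_{t+}$ a.s., and neither inequality can be
strict. So we may take $S^\pm$ to be c\`adl\`ag. Second, the filtration is
Brownian, so each of $S^\pm$ is a continuous martingale plus an increasing
process, and can only jump upwards. So neither jumps.

Thus $Y$ is a continuous semimartingale, $dY=Z\,dB-dA$, with $A$ of finite
variation. The finite variation parts of $S^\pm$ have differentials
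\[
 4\ell S^\pm_t\big(\ell(1+2|Z_t|^2)\,dt\mp dA_t\big),
\]
and both are nonnegative. Hence $|dA_t|\le\ell(1+2|Z_t|^2)\,dt$, and $A$ is
absolutely continuous.
\end{proof}

From now on $\cE_t[\xi]$ denotes this continuous modification, and
$(h^\xi,Z^\xi)$ denotes its coefficients. Fix $K>0$ and $\alpha=\alpha_K$. To
each $\xi$ with $\|\xi\|_\infty\le K$ we attach the random paraboloid
\begin{equation}\label{par}
 \pi^\xi(t,z)=h^\xi_t+\gamma^\xi_t(z-Z^\xi_t)+\alpha|z-Z^\xi_t|^2 .
\end{equation}

\begin{lem}\label{parlem}
If $\|\xi\|_\infty\le K$ and $\zeta\in L^\infty$, then a.e.
\begin{equation}\label{above}
 h^\zeta_t\le\pi^\xi(t,Z^\zeta_t)\qquad\text{and}\qquad
 g_1(t,\cdot)\le\pi^\xi(t,\cdot).
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be any bounded It\^o process, with coefficients $(k,V)$, such that
$U_s\le\cE_s[U_t]$ for $s\le t$. We claim that $k_t\le\pi^\xi(t,V_t)$ a.e. Put
$D=U-Y^\xi$ and $\gamma=\gamma^\xi$. By (T), $\cE_t[\xi+D_t]=U_t$. So (A3) and
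(D1) give, for $s\le t$,
\[
 D_s\le\cE_s[U_t]-\cE_s[\xi]=\cE_s[\xi+D_t]-\cE_s[\xi]
 \le\frac1{2\alpha}\log E^\gamma\big[e^{2\alpha D_t}\,\big|\,\cF_s\big].
\]
That is, $e^{2\alpha D}$ is a $P^\gamma$-submartingale. Since
\[
 dD=\big(h^\xi-k+\gamma(V-Z^\xi)\big)dt+(V-Z^\xi)\,dB^\gamma,
\]
the drift of $e^{2\alpha D}$ under $P^\gamma$ is
$2\alpha e^{2\alpha D_t}(\pi^\xi(t,V_t)-k_t)$. It must be nonnegative, which
proves the claim.

For the first inequality in \eqref{above}, take $U=Y^\zeta$. For the second,
take the $g_1$-martingale \eqref{test}, which is admissible by (Q). This gives
$g_1(t,z)\le\pi^\xi(t,z)$ a.e.\ on $[0,\sigma_n]$. Let $n$ and $z\in\Q^d$ vary,
and use continuity in $z$.
\end{proof}

\section{Representation Theorems for Quadratic $\cF$-Expectations}

We first prove the representation with a random generator.

\begin{thm}\label{random}
Let $\cE$ be a translation invariant quadratic $\cF$-expectation satisfying
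{\rm(D1)}. Then there is $g\in\sG$, unique up to a $dt\times dP$-null set, such
that for every $\xi\in L^\infty$, almost surely,
\begin{equation}\label{rep}
 \cE_t[\xi]=\cE^g_t[\xi],\qquad t\in[0,T].
\end{equation}
Moreover, $g_1(t,\cdot)\le g(t,\cdot)\le g_2(t,\cdot)$ a.e.
\end{thm}

\begin{proof}
1) \emph{The envelope.} Fix an integer $K\ge1$ and $\alpha=\alpha_K$. An
essential infimum with respect to $dt\times dP$ is the infimum of a countable
subfamily. Applying this for each $q\in\Q^d$, we find a countable set
$\cC\subset\{\|\xi\|_\infty\le K\}$, containing $0$, such that
$g^K=\inf_{\zeta\in\cC}\pi^\zeta$ satisfies
\begin{equation}\label{env}
 g^K(t,q)\le\pi^\xi(t,q)\quad\text{a.e.,}\qquad
 \text{for all } q\in\Q^d \text{ and } \|\xi\|_\infty\le K .
\end{equation}

2) \emph{Regularity.} By \eqref{above}, outside a progressive null set we have,
for all $z$,
\[
 -\ell(|z|+|z|^2)\le g_1(t,z)\le g^K(t,z)\le\pi^0(t,z)=\gamma^0_tz+\alpha|z|^2 .
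\]
Taking $z=-\varepsilon\gamma^0_t$ and letting $\varepsilon\downarrow0$ gives
$|\gamma^0_t|\le\ell$. Consider $\phi(z)=\alpha|z|^2-g^K(t,z)$. By \eqref{par}
it is a supremum of affine functions, hence convex, and we have just seen that
$|\phi(z)|\le(\alpha+\ell)(|z|+|z|^2)$. A convex function with $|\phi|\le M$ on
the ball of radius $2r$ is $2M/r$-Lipschitz on the ball of radius $r$. Taking
$r=1+|z|+|z'|$ and $M=6(\alpha+\ell)r^2$, we see that $g^K$ satisfies
\eqref{lip} with $L=13(\alpha+\ell)$. We set $g^K=0$ on the null set, so that
$g^K\in\sG$.

3) \emph{Identification.} Let $\|\xi\|_\infty\le K$. By continuity, \eqref{env}
holds a.e.\ simultaneously for all $q\in\R^d$. Together with \eqref{above},
this gives
\[
 g^K(t,Z^\xi_t)\le\pi^\xi(t,Z^\xi_t)=h^\xi_t
 \le\inf_{\zeta\in\cC}\pi^\zeta(t,Z^\xi_t)=g^K(t,Z^\xi_t)\qquad\text{a.e.}
\]
So $Y^\xi$ is a $g^K$-martingale, and its terminal value is $\xi$ by (A2). In
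other words, $\cE_t[\xi]=\cE^{g^K}_t[\xi]$.

4) \emph{Conclusion.} All the generators $g^K$ represent $\cE$ on the unit ball
of $L^\infty$. By Lemma \ref{conv} they coincide a.e.\ with $g:=g^1$, which
proves \eqref{rep}. The same lemma gives the uniqueness of $g$ and, in view of
(Q), the bounds $g_1\le g\le g_2$.
\end{proof}

We now add the assumptions on increments. The labels are those of \cite{HMPY},
and (H5) is only a special case of the condition imposed there. For
$z\in\R^d$ and $s<t$, we assume that $z(B_t-B_s)\in\Lambda$ and that
\begin{itemize}
\item[(H5)] $\cE_s[z(B_t-B_s)]=\cE_s[zB_t]-zB_s$;
\item[(H6)] $\cE_s[z(B_t-B_s)]=\cE_0[z(B_t-B_s)]$.
\end{itemize}
Every hypothesis of the next theorem is among those in force in
\cite[Theorem 6.3]{HMPY}, and its conclusion is the conclusion of that theorem.

\begin{thm}\label{main}
Let $\cE$ be a regular translation invariant quadratic $\cF$-expectation
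satisfying {\rm(D1)}, {\rm(D2)}, {\rm(H5)} and {\rm(H6)}. Then there is a
deterministic Borel function $g:[0,T]\times\R^d\to\R$ with the local Lipschitz
property \eqref{lip} such that $g_1(t,\cdot)\le g(t,\cdot)\le g_2(t,\cdot)$
a.e., and \eqref{rep} holds for every $\xi\in L^\infty$.
\end{thm}

\begin{proof}
Let $g$ be given by Theorem \ref{random}. Fix $z\in\Q^d$ and put
$I_t=\int_0^tg(r,z)\,dr$. For $s<t$, (H5) and (H6) say that
$c(s,t)=\cE_s[zB_t]-zB_s$ is a constant. We apply (D2) at time $s$ to
\[
 \tau_1=t,\quad \xi_1=-I_s-(t-s)g(s,z),\qquad\qquad
 \tau_2=t\wedge\sigma_n,\quad \xi_2=-I_{t\wedge\sigma_n}.
\]
Since $g(\cdot,z)$ is bounded, $p$ and $C$ can be chosen independently of $s$,
$t$ and $n$. By (T), $N^1_s=c(s,t)+\xi_1$. By \eqref{rep}, applied to the
$g$-martingale \eqref{test}, $N^2_s=-I_{s\wedge\sigma_n}$. Letting
$n\to\infty$, we obtain by bounded convergence
\begin{equation}\label{diff}
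 \Big\|\frac{c(s,t)}{t-s}-g(s,z)\Big\|_p
 \le3\,\Big\|\frac{I_t-I_s}{t-s}-g(s,z)\Big\|_p .
\end{equation}
By the theorems of Lebesgue and Fubini, for almost every $s$ the process $I$ is
a.s.\ differentiable at $s$ with derivative $g(s,z)$. For such $s$ the right
side of \eqref{diff} tends to $0$ as $t\downarrow s$. So $g(s,z)$ is a limit in
probability of constants, and is itself a.s.\ constant. By continuity in $z$,
$g$ coincides a.e.\ with the deterministic function $(t,z)\mapsto E[g(t,z)]$,
which also satisfies \eqref{lip}.
\end{proof}

\begin{rem}
As in \cite{HMPY}, the local Lipschitz property is in $z$, uniformly in $t$. No
regularity in $t$ can be expected, since $g(t,z)=b(t)z$ is allowed for every
bounded Borel function $b$. Likewise, the expression $\mu(1+|z|)|z|$ in the
abstract of \cite{HMPY} must be read as a bound on $|g|$, and in that form it
is contained in \eqref{lip}.
\end{rem}

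\begin{rem}
We have not used the $L^\infty$-domination of \cite{HMPY}, nor their hypothesis
(H4), which states that
\[
 \cE_s[zB_T]-\cE_s[z'B_T]\le(z-z')B_s+\mu(1+|z|+|z'|)\,|z-z'|\,(T-s).
\]
In \cite[Lemma 6.2]{HMPY} the Lipschitz property is deduced from this
inequality, applied with arbitrary horizons in place of $T$. Here it comes from
the concavity of $g(t,z)-\alpha|z|^2$. If (H4) is assumed for every horizon,
then \eqref{diff} shows that one may take $L=\mu$.
\end{rem}

\end{document}
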